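\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\qmin}{q_{\min}}
\newcommand{\degi}{\deg_{\mathrm{ins}}}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
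\newtheorem{secnumber}[theorem]{}
\numberwithin{equation}{theorem}

\title{Lang--Weil estimates for partial Frobenius morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the twisted Lang--Weil estimate for a correspondence on a product of varieties, each factor of which carries its own power of Frobenius. The estimate is uniform in these powers and in the characteristic. It follows from a count of coincidences with an arbitrary morphism of projective varieties that factors through a large power of Frobenius. We also obtain a Chebotarev theorem and a necessary and sufficient condition for Zariski density.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the number of points at which a correspondence meets the graph of a Frobenius morphism. For the usual Frobenius of a variety, this number is given by a theorem of Hrushovski. We determine it for the partial Frobenius morphisms of a product, with no relation imposed among the powers used on the different factors.

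\begin{secnumber} \label{sss:intro Hrushovski}
We begin by recalling the case of one Frobenius. Let $X$ be a variety of dimension $d$ over an algebraically closed field $k$ of characteristic $p>0$, let $q$ be a power of $p$, and let $\Gamma_q$ be the graph of the relative Frobenius $F_q\colon X\to X^{(q)}$. Consider a subvariety $C\subset X\times X^{(q)}$ whose projections $c_1,c_2$ are dominant, with $c_2$ quasi-finite. Hrushovski \cite{Hru} showed that for large $q$,
\begin{equation} \label{eq:Hrushovski}
\#(C\cap\Gamma_q)(k)=\frac{\deg c_1}{\degi c_2}\,q^d+O(q^{d-1/2}),
\end{equation}
uniformly as $X$ and $C$ vary in bounded families. (See \cite{SV} for a geometric proof, and \cite{Var18} for nonemptiness over a finite field.) When $C$ is the diagonal, this is the estimate of Lang and Weil \cite{LW}.

The theorem identifies the asymptotic first-order theory of Frobenius. It also underlies the density of periodic points over finite fields \cite{Fak}, the proof of Gieseker's conjecture \cite{EM}, and the recent exceptionality criterion of King and Toma\v{s}i\'c \cite{KT}.
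\end{secnumber}

\begin{secnumber}
On a product of varieties one may apply Frobenius to each factor separately. These \emph{partial Frobenius morphisms} appear in Drinfeld's work on shtukas \cite{Dri}, in Wan's partial zeta functions \cite{Wan}, and in the work of Asvin G., He and Shankar on intersections of curves in modular surfaces \cite{AHS}. One is led to ask whether \eqref{eq:Hrushovski} holds for them. For instance, given a dominant rational self-map $f=(f_1,\ldots,f_n)$ of $X_1\times\cdots\times X_n$ over $\FF_p$, how many solutions does the system
\begin{equation} \label{eq:system}
f_i(x_1,\ldots,x_n)=F_p^{m_i}(x_i),\qquad i=1,\ldots,n,
\end{equation}
have when all the $m_i$ are large?

If $(m_1,\ldots,m_n)$ runs through the multiples of a fixed vector, then \eqref{eq:system} is a system of difference equations in a single Frobenius, and \eqref{eq:Hrushovski} can be applied after adding variables. The resulting constants depend on the vector. For independent exponents, we know of no earlier result for general $X_i$ and $f$, even on the existence of a solution.
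\end{secnumber}

\begin{secnumber} \label{sss:intro setting}
Let $X_1,\ldots,X_n$ be $k$-varieties of dimensions $d_1,\ldots,d_n$, and let $\bq=(q_1,\ldots,q_n)$ be a tuple of powers of $p$. We set
\[
X:=\prod_{i=1}^n X_i,\qquad X^{(\bq)}:=\prod_{i=1}^n X_i^{(q_i)},\qquad F_{\bq}:=\prod_{i=1}^n F_{q_i}\colon X\to X^{(\bq)},
\]
and we denote the graph of $F_{\bq}$ by $\Gamma_{\bq}$. We also set $Q:=\prod_i q_i^{d_i}$ and $\qmin:=\min_i q_i$. The projections of a subvariety $C\subset X\times X^{(\bq)}$ are again denoted by $c_1,c_2$.
\end{secnumber}

\begin{theorem}[\ref{t:partial}, \ref{t:density}] \label{t:intro}
\textnormal{(i)} Suppose that $\dim C=\dim X$ and that $c_2$ is quasi-finite. If $\qmin$ is large enough, then $C\cap\Gamma_{\bq}$ is finite and
\[
\#(C\cap\Gamma_{\bq})(k)=\frac{\deg c_1}{\degi c_2}\,Q+O\bigl(Q\,\qmin^{-1/2}\bigr).
\]
The threshold for $\qmin$ and the implied constant depend only on $n$ and on the complexity of the $X_i$ and of $C$.

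\textnormal{(ii)} Suppose that the $X_i$ and a subvariety $C\subset X\times X$ of any dimension are defined over $\FF_q$, and let the $q_i$ run through powers of $q$. Then every dense open subset of $C$ meets $\Gamma_{\bq}$ whenever $\qmin$ is large enough if and only if $c_1(C)$ and $c_2(C)$ are dense in one and the same product $Z_1\times\cdots\times Z_n$ of closed subvarieties $Z_i\subset X_i$.
\end{theorem}

The exponent $-1/2$ is optimal. As consequences, we obtain a Chebotarev theorem (Corollary \ref{c:Chebotarev}) and an existence theorem for several nonstandard Frobenius automorphisms of one field (Corollary \ref{c:ultraproduct}).

\begin{secnumber}
We deduce Theorem \ref{t:intro}(i) from a statement in which no product appears (Theorem \ref{t:main}). Let $C,X$ be projective varieties of the same dimension, let $a$ be a quasi-finite morphism from an open subset of $C$ to $X$, and let $b\colon C\to X$ be \emph{any} morphism that factors through a large power of Frobenius. Then the number of points where $a=b$ is $\deg b/\degi a$, up to an error controlled by the lower intersection numbers of $b$. All constants are independent of $b$.
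\end{secnumber}

\begin{secnumber}
The paper is organized as follows.

Section \ref{s:contracting} contains the proof of Theorem \ref{t:main}. The main point is Proposition \ref{P:boundary}: along an arc tending to the boundary of the domain of $a$, the order of contact of $a$ and $b$ is at most a constant times the order of contact of the arc with the boundary. Hence, on any curve in $C$, the boundary absorbs a number of coincidences proportional to the degree of the curve, however large $b$ may be. We apply this to two auxiliary curves. The first one gives the count for the target $\PP^d$ (Proposition \ref{P:projective space}). The second one, together with the Hodge index theorem, compares a general target with $\PP^d$ (Proposition \ref{P:curve}).

In Section \ref{s:partial} we specialize to partial Frobenius morphisms and derive the remaining statements.
\end{secnumber}

\begin{secnumber}
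Let us say how the argument relates to earlier ones. The proofs in \cite{Var18,SV} replace $X$ by blow-ups and alterations adapted to $C$, and then apply a trace formula and Deligne's theorem on weights. The usual Frobenius lifts to any such modification. A partial Frobenius in general does not, so these proofs do not carry over to our setting. Our proof uses neither alterations nor \'etale cohomology; for $n=1$ it recovers \eqref{eq:Hrushovski}.

Several of its ingredients have a history. Moving the correspondence and following the escaping points by means of valuations is part of Hrushovski's proof \cite{Hru}. The principle that Frobenius is contracting, so that the boundary is harmless, underlies the work of Pink, Fujiwara and Varshavsky on Deligne's conjecture \cite{Pin,Fuj,Var07}; unlike them, we put no condition on the behavior of the correspondence at the boundary. Our use of the Hodge index theorem follows the proof of Weil's bound by Mattuck--Tate and Grothendieck \cite{MT,Gro}, in a form for two sections of a family of curves which goes back to Mumford \cite{Mum}. Finally, the necessity in Theorem \ref{t:intro}(ii) rests on the elementary part of Drinfeld's lemma (see \cite[Lemma 9.2.1]{Lau}).
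\end{secnumber}

\textbf{Notations}:
The field $k$ is algebraically closed of characteristic $p>0$. A \emph{variety} is an integral locally closed subscheme of a projective space over $k$; products are embedded by the Segre map. We write $L$ for the hyperplane class on the source of a morphism and $H$ for that on its target. For a morphism $f$ between varieties of the same dimension, $\deg f$ and $\degi f$ are the degree and the inseparable degree of the extension of function fields; we set $\deg f=0$ if $f$ is not dominant. The variety $Z^{(q)}$ is obtained from $Z$ by raising the coefficients of its equations to the $q$-th power, and $F_q\colon Z\to Z^{(q)}$ raises the coordinates to the $q$-th power.

A variety in $\PP^N$ has \emph{complexity} at most $\kappa$ if $N\le\kappa$ and it is the difference of two closed sets defined by forms of degree at most $\kappa$. The complexity of a morphism is that of its graph. An integer $\kappa$ is fixed throughout. The word \emph{bounded} and the symbol $O(\cdot)$ refer to constants depending only on $\kappa$, and in particular not on $k$ or $p$.

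\section{Lang--Weil estimates for contracting morphisms} \label{s:contracting}

\subsection{Generalities on degrees}

\begin{secnumber} \label{sss:uniformity}
Starting from varieties and morphisms of complexity at most $\kappa$, we shall make auxiliary choices: open subsets, linear projections, presentations of coordinate rings. These choices can be made with bounded complexity, for the following standard reason.

The initial data occur among the geometric fibers of finitely many families over integral schemes $S$ of finite type over $\mathbb{Z}$. The conditions that we impose on the data and on the choices (polynomial identities, integrality, \'etaleness, and so on) are constructible \cite[\S\S 8, 9, 17.7]{EGA}. We make the choices over the geometric generic point of $S$. They involve finitely many polynomials, so they spread out over a scheme generically finite and dominant over $S$. This treats the geometric fibers over a dense open subset of $S$, and noetherian induction treats the others. We use this remark without further mention.
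\end{secnumber}

\begin{defn} \label{def:contracting}
Let $Z$ be a projective variety of dimension $e$ and $b\colon Z\to\PP^N$ a morphism.

(i) For $0\le j\le e$, we set $\deg_j b:=(b^*H)^j\cdot L^{e-j}$.

(ii) For a power $q>1$ of $p$, we say that $b$ is \emph{$q$-contracting} if it factors through $F_q\colon Z\to Z^{(q)}$.
\end{defn}

The composition of a $q$-contracting morphism with any morphism, on either side, is $q$-contracting. If $b$ is $q$-contracting, then the pullback by $b$ of a local function has differential zero. Moreover, if two points of $Z(k[[s]])$ are congruent modulo $s^l$, then their images are congruent modulo $s^{ql}$.

We recall that intersection numbers of nef classes with effective cycles are nonnegative. Consequently, an intersection number of nef classes does not decrease when a nef class is added to one of its factors.

\begin{lemma} \label{L:Bezout}
Let $Z$ be a projective variety of dimension $e$.

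\textnormal{(i)} Let $A,B$ be nef line bundles on $Z$ and $f_1,\ldots,f_j$ sections of $A$. Let $\Omega\subset Z$ be a smooth open subset on which $A$ is trivialized in such a way that $df_1,\ldots,df_j$ are everywhere linearly independent. If $Y\subset\Omega$ is the zero locus of the $f_i$, then
\[
\overline{Y}\cdot B^{e-j}\le A^j\cdot B^{e-j}.
\]

\textnormal{(ii)} Let $\pi\colon Z'\to Z$ be a morphism of projective varieties of bounded complexity, with $\dim Z'\le e$. For every morphism $b\colon Z\to\PP^N$ and every $j\le\dim Z'$, we have $\deg_j(b\circ\pi)=O(\deg_j b)$.
\end{lemma}

\begin{proof}
(i) Let $Y_i\subset\Omega$ be the zero locus of $f_1,\ldots,f_i$; it is smooth of pure codimension $i$ or empty. The section $f_{i+1}$ vanishes identically on no component of $\overline{Y}_i$, and its divisor on $\overline{Y}_i$ is the sum of $\overline{Y}_{i+1}$ and an effective cycle. Hence the numbers $\overline{Y}_i\cdot A^{j-i}\cdot B^{e-j}$ do not increase with $i$.

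(ii) The class $\pi_*(L^{\dim Z'-j})$ is represented by an effective $j$-cycle of bounded degree. By the projection formula, it suffices to show that a closed subvariety $W\subset Z$ of dimension $j$ and degree $\delta$ satisfies
\[
W\cdot(b^*H)^j\le\delta^{e-j}\deg_j b.
\]
The set $W$ is cut out by forms of degree $\delta$. We may therefore choose $e-j$ forms of degree $\delta$ vanishing on $W$, each of which vanishes identically on no component of the intersection of $Z$ with the preceding ones. They define an effective cycle of class $(\delta L)^{e-j}$ having $W$ as a component.
\end{proof}

\subsection{The estimate and first reductions}

For morphisms $a,b$ to the same variety, both defined on $U$, we write $\Eq_U(a,b)$ for the set of $u\in U(k)$ such that $a(u)=b(u)$. The rest of Section \ref{s:contracting} is devoted to the following result.

\begin{theorem} \label{t:main}
Let $C,X$ be projective varieties of dimension $d\ge1$, let $U\subset C$ be a dense open subset and $a\colon U\to X$ a quasi-finite morphism, all of complexity at most $\kappa$. There is a bounded number $q_0$ with the following property. Let $b\colon C\to X$ be a $q$-contracting morphism with $q\ge q_0$, and set $\beta:=\sum_{j<d}\deg_j b$. Then $\Eq_U(a,b)$ is finite and
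\begin{equation} \label{eq:main}
\#\Eq_U(a,b)=\frac{\deg b}{\degi a}+O\bigl(\sqrt{\beta\deg b}+\beta\bigr).
\end{equation}
\end{theorem}

No bound is assumed on the complexity of $b$. We first remove the inseparability of $a$ and show that proper subvarieties contribute only to the error term.

\begin{lemma} \label{L:separable}
Let $Z$ be a projective variety, $V\subset Z$ a dense open subset and $a\colon V\to\PP^N$ a quasi-finite morphism, all of bounded complexity. Let $W$ be the closure of $a(V)$ and $r$ the inseparable degree of $V\to W$.

\textnormal{(i)} There exist a projective variety $Z'$, a generically \'etale morphism $a'\colon Z'\to W$ and an injective morphism $\rho\colon V\to Z'$ of degree $r$, all of bounded complexity, such that $a=a'\circ\rho$ and $L-a'^*H$ is nef on $Z'$.

\textnormal{(ii)} If $b\colon Z\to\PP^N$ is $q$-contracting with $q>r$, then $b|_V=b'\circ\rho$ for a $p$-contracting morphism $b'\colon Z'\to\PP^N$ satisfying $\deg_j b'=O(\deg_j b)$ for all $j$.
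\end{lemma}

\begin{proof}
(i) The integer $r$ is bounded. Set $\rho:=(F_r,a)\colon V\to Z^{(r)}\times W$, let $Z'$ be the closure of its image, and let $a'$ be the second projection. Then $\rho$ is injective and $L-a'^*H$ is pulled back from an ample class on $Z^{(r)}$. The function field of $Z'$ is the compositum $k(W)\cdot k(Z)^r$. It is contained in the separable closure of $k(W)$ in $k(Z)$, and $k(Z)$ is purely inseparable over it. It therefore equals this separable closure.

(ii) Write $b=b^{\flat}\circ F_r$, where $b^{\flat}\colon Z^{(r)}\to\PP^N$ is $p$-contracting, and let $b'$ be the composition of the first projection with $b^{\flat}$. Since $F_r$ has degree $r^{\dim Z}$ and multiplies the hyperplane class by $r$, we have $\deg_j b^{\flat}=r^{-j}\deg_j b$. Now apply Lemma \ref{L:Bezout}(ii).
\end{proof}

\begin{lemma} \label{L:upper bound}
Let $Z,V,a$ be as in Lemma \ref{L:separable}, with $\dim Z=e$. If $b\colon Z\to\PP^N$ is $q$-contracting and $q$ exceeds a bounded number, then
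\[
\#\Eq_V(a,b)=O\Bigl(\sum_{j\le e}\deg_j b\Bigr).
\]
\end{lemma}

\begin{proof}
We argue by induction on $e$, the case $e=0$ being clear. Take $Z',a',b'$ as in Lemma \ref{L:separable}. Choose a smooth dense open subset $V'\subset Z'$ which $a'$ sends into a standard affine chart of $\PP^N$, and on which the pullbacks of $e$ of the coordinates $x_1,\ldots,x_e$ of this chart have independent differentials. Let $\Omega\subset V'$ be the open subset which $b'$ also sends into the chart. On $\Omega$, the functions $x_i(a')-x_i(b')$ represent sections of $a'^*H+b'^*H$, and their differentials are those of the $x_i(a')$. By Lemma \ref{L:Bezout}(i),
\[
\#\Eq_{V'}(a',b')\le(a'^*H+b'^*H)^e\le(L+b'^*H)^e=O\Bigl(\sum_{j\le e}\deg_j b\Bigr).
\]
This bounds the number of coincidences in $\rho^{-1}(V')$. The complement of this set in $V$ has a bounded number of components, of dimension less than $e$. We apply to them the induction hypothesis and Lemma \ref{L:Bezout}(ii).
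\end{proof}

\begin{defn} \label{def:prepared}
We say that $(C,U,X,a)$ is \emph{prepared} if the following conditions hold, all the data having bounded complexity.
\begin{itemize}
\item[(a)] $X$ is a hypersurface of degree $D$ in $\PP^{d+1}$, whose affine equation $P(x_1,\ldots,x_d,y)$ contains $y^D$ with coefficient $1$. Thus forgetting $y$ defines a finite morphism $g\colon X\to\PP^d$ which preserves hyperplane classes. We write $x':=(x_1,\ldots,x_{d-1})$.
\item[(b)] $a$ extends to a morphism $C\to X$ with $L-a^*H$ nef. It sends $U$ into the subset of $\Aff^{d+1}$ where $\partial P/\partial y\ne0$. For every point $u$ of the scheme $U$, the polynomial $P(x'(a(u)),x_d,y)$ in the variables $x_d,y$ is absolutely irreducible.
\item[(c)] $U$ is the nonvanishing locus in $C$ of a form $h$ of degree $m\ge1$. The morphism $g\circ a\colon U\to\Aff^d$ is \'etale, and is given by a presentation
\[
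k[U]=k[x_1,\ldots,x_d,z,1/G]/(E),
\]
where $E,G\in k[x_1,\ldots,x_d,z]$ and $E_z:=\partial E/\partial z$ divides $G$.
\end{itemize}
\end{defn}

\begin{lemma} \label{L:reduction}
To prove Theorem \ref{t:main}, it suffices to prove \eqref{eq:main} when $(C,U,X,a)$ is prepared and $b$ is $p$-contracting.
\end{lemma}

\begin{proof}
Finiteness follows from Lemma \ref{L:upper bound}. By the same lemma and Lemma \ref{L:Bezout}(ii), removing from $U$ a proper closed subset of bounded complexity changes $\#\Eq_U(a,b)$ by $O(\beta)$. Apply Lemma \ref{L:separable} to $Z=C$. The morphism $\rho$ is bijective over a dense open subset $U'$ of $Z'$ on which $a'$ is \'etale, and $\deg b'=\deg b/\degi a$. We may thus replace $(C,U,a,b)$ by $(Z',U',a',b')$. We remain free to shrink the open subset, since this amounts to shrinking the original $U$.

A general linear projection is a finite birational morphism from $X$ to a hypersurface in $\PP^{d+1}$. (If $X=\PP^d$, we embed it as a hyperplane.) Composing with it changes neither $\deg b$ nor the $\deg_j b$. Shrink $U$ so that its image lies in the open subset over which the projection is an isomorphism. Then the set of coincidences is unchanged as well, so we may assume that $X$ is a hypersurface.

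By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou}, a general plane meets $X$ in an integral curve of degree $D$. A general point of this plane is not on the curve, and the corresponding directional derivative of the equation of the curve is nonzero. Choose coordinates in which the plane is $x'=0$ and the point is the point at infinity of the $y$-axis. Then (a) holds and $\partial P/\partial y$ does not vanish identically on $X$. The reducible forms of degree $D$ form a closed set, so $P(\tau,x_d,y)$ is absolutely irreducible for $\tau$ in an open neighborhood of $0$. After shrinking $U$ we obtain (b), and $g\circ a$ is \'etale on $U$. By the primitive element theorem, some dense open subset of $U$ has a presentation as in (c). Passing to a suitable principal open subset of it, we obtain (c).
\end{proof}

\emph{For the rest of Section \ref{s:contracting}, we assume that $(C,U,X,a)$ is prepared and that $b$ is $p$-contracting.} We set $a_0:=g\circ a$ and $b_0:=g\circ b$. Since $a_0$ is \'etale on $U$ and $b_0$ has differential zero, the subscheme of $U$ defined by $a_0=b_0$ is finite and reduced.

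\subsection{An estimate at the boundary}

\begin{secnumber} \label{sss:distance}
Let $\OO:=k[[s]]$ and $K:=k((s))$. The order of a vector over $K$ is the least order of its entries, and a vector of order $0$ is called \emph{primitive}. For $\xi,\xi'\in\PP^N(K)=\PP^N(\OO)$, we denote by $\delta(\xi,\xi')$ the supremum of the integers $l\ge0$ such that $\xi\equiv\xi'$ modulo $s^l$. We identify $K^N$ with an affine chart of $\PP^N(K)$. For $\xi,\xi'\in K^N$, we have
\begin{equation} \label{eq:distance 1}
\delta(\xi,\xi')\ge\ord(\xi-\xi').
\end{equation}
Conversely, let $\xi\in K^N$ with $\ord\xi\ge-\nu$ for some $\nu\ge0$, and let $\xi'\in\PP^N(K)$ with $\delta(\xi,\xi')>\nu$. Then
\begin{equation} \label{eq:distance 2}
\xi'\in K^N,\qquad \ord\xi'\ge-\nu,\qquad \ord(\xi-\xi')\ge\delta(\xi,\xi')-2\nu.
\end{equation}
Indeed, the two points have primitive representatives which are congruent modulo $s^{\delta(\xi,\xi')}$. Their zeroth coordinates then have the same order, which is at most $\nu$.

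For $u\in U(K)$, let $\mu(u)$ be the order of the value of $h$ on a primitive representative of $u$. It is positive exactly when the reduction of $u\in C(\OO)$ lies outside $U$.
\end{secnumber}

\begin{prop} \label{P:boundary}
Let $u\in U(K)$ with $\mu:=\mu(u)>0$.

\textnormal{(i)} The affine coordinates of $a(u)$ have order at least $-O(\mu)$.

\textnormal{(ii)} We have $\delta(a_0(u),b_0(u))=O(\mu)$.
\end{prop}

\begin{proof}
(i) Let $\phi=(\phi_i)$ be the vector of the quotients by $h$ of the monomials of degree $m$. Its entries generate $k[U]$, and $\ord\phi(u)=-\mu$. The functions $x_i$, $y(a)$, $z$ and $1/G$ are polynomials of bounded degree in the $\phi_i$, so their values at $u$ have order at least $-O(\mu)$.

(ii) We show that a closer contact would produce a nonconstant solution of $a_0=b_0$.

We first parametrize a neighborhood of $u$. By the proof of (i), the Taylor coefficients at $u$ of any polynomial of bounded degree in $x_1,\ldots,x_d,z$ have order at least $-O(\mu)$, and so do $1/G(u)$ and $1/E_z(u)$. Set $\xi:=a_0(u)\in K^d$ and $\varpi:=s^{c\mu}$, for a positive integer $c$, and substitute
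\[
(x_1,\ldots,x_d)=\xi+\varpi^2v,\qquad z=z(u)+\varpi w,
\]
where $v=(v_1,\ldots,v_d)$. Write each $\phi_i$ as a polynomial in $x_1,\ldots,x_d,z$ divided by a power of $G$. For a bounded and sufficiently large $c$, Taylor's formula gives
\begin{equation} \label{eq:Taylor}
\begin{gathered}
\frac{E}{\varpi E_z(u)}\in w+s\OO[v,w],\qquad \frac{G}{G(u)}\in1+s\OO[v,w],\\
\phi_i-\phi_i(u)\in s\OO[v,w,G(u)/G].
\end{gathered}
\end{equation}
By Hensel's lemma, for each $v\in\OO^d$ the equation $E=0$ has a unique solution $w\in\OO$, and $w$ modulo $s^l$ depends only on $v$ modulo $s^l$. We obtain points $u_v\in U(K)$ with
\[
u_0=u,\qquad a_0(u_v)=\xi+\varpi^2v.
\]
By \eqref{eq:Taylor}, the vectors $s^{\mu}\phi(u_v)$ are primitive and have the same reduction, and their classes modulo $s^l$ depend only on $v$ modulo $s^l$. These vectors represent the $u_v$ in the Veronese embedding of $C$. Hence all the $u_v$ reduce to the same point of $C\smallsetminus U$, and $\delta(u_v,u_{v'})\ge\ord(v-v')$. As $b_0$ is $p$-contracting and $p\ge2$, we deduce that
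\begin{equation} \label{eq:contraction}
\delta(b_0(u_v),b_0(u_{v'}))\ge2\ord(v-v').
\end{equation}

Choose $0\le\nu=O(\mu)$ with $\ord\xi\ge-\nu$, and set $l:=2\nu+2c\mu$. We claim that $\delta(\xi,b_0(u))\le2l$. Suppose not. For $v$ in the ball $\mathscr{B}:=s^{l+1}\OO^d$, we then have $\delta(\xi,b_0(u_v))\ge2l+1$ by \eqref{eq:contraction}. By \eqref{eq:distance 2}, the point $b_0(u_v)$ lies in $K^d$ and has order at least $-\nu$, and
\[
\Theta(v):=\varpi^{-2}\bigl(b_0(u_v)-\xi\bigr)
\]
has order at least $l+1$. Thus $\Theta$ sends $\mathscr{B}$ to itself. For distinct $v,v'\in\mathscr{B}$, the inequalities \eqref{eq:distance 2} and \eqref{eq:contraction} give
\[
\ord(\Theta(v)-\Theta(v'))\ge2\ord(v-v')-l\ge\ord(v-v')+1.
\]
Therefore $\Theta$ has a fixed point $v$, and $a_0(u_v)=b_0(u_v)$. But the subscheme of $U$ defined by $a_0=b_0$ is finite over $k$, so $u_v$ belongs to $U(k)$. This contradicts the fact that $u_v$ reduces to a point outside $U$.
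\end{proof}

\begin{secnumber} \label{sss:boundary points}
Let $T$ be a smooth projective curve, possibly disconnected, with a morphism to $C$ sending its generic points into $U$. We call $v\in T(k)$ \emph{interior} if its image lies in $U$, and a \emph{boundary point} otherwise. After choosing a uniformizer, the completion of $T$ at $v$ defines a point of $U(K)$. We write $\mu_v$ and $\delta_v$ for the resulting invariants. Since $h$ is a section of $mL$, we have
\begin{equation} \label{eq:sum mu}
\sum_v\mu_v=m\,(L\cdot T).
\end{equation}
\end{secnumber}

\subsection{The case of projective space}

\begin{prop} \label{P:projective space}
We have $\#\Eq_U(a_0,b_0)=\deg_d b+O(\beta)$.
\end{prop}

\begin{proof}
Set $M:=\sum_{j=0}^d(a^*H)^{d-j}\cdot(b^*H)^j$. Since $L-a^*H$ is nef, $M=\deg_d b+O(\beta)$.

Call $\gamma\in\GL_{d+1}(k)$ \emph{good} if $\gamma a_0$ and $b_0$ agree at no point of $C\smallsetminus U$. This is an open condition, since $C\smallsetminus U$ is proper. Good elements exist, since agreement at a given point imposes $d$ conditions on $\gamma$ and $\dim(C\smallsetminus U)<d$. For good $\gamma$, the inverse image under $(\gamma a_0,b_0)$ of the diagonal of $\PP^d\times\PP^d$ is a finite reduced subscheme of the smooth variety $U$. The diagonal has class $\sum_jH_1^{d-j}H_2^j$, so this subscheme has exactly $M$ points.

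Fix a good $\gamma$ and set $\gamma_t:=(1-t)\id+t\gamma$. Let $S\subset\Aff^1$ be the open subset where $\gamma_t$ is invertible, and let $Y\subset U\times S$ be the closed subscheme defined by $\gamma_ta_0=b_0$. The projection $Y\to S$ is \'etale, because $\gamma_ta_0$ is \'etale on $U$ and $b_0$ has differential zero. Its general fiber has $M$ points, and its fiber at $0$ is $\Eq_U(a_0,b_0)$. Let $T$ be the smooth completion of $Y$, so that $t\colon T\to\PP^1$ has degree $M$.

We next bound $L\cdot T$. Choose homogeneous coordinates $w_0,\ldots,w_d$ on $\PP^d$ such that $w_0(b_0)$ vanishes identically on no component of $Y$. Let $\Omega\subset U\times S$ be the open subset where $w_0(\gamma_ta_0)w_0(b_0)\ne0$. On $\Omega$, the curve $Y$ is defined by the $d$ functions
\[
(w_i/w_0)(\gamma_ta_0)-(w_i/w_0)(b_0).
\]
They have independent differentials, and they represent sections of $a^*H+b^*H+\Phi$ on $C\times\PP^1$, where $\Phi$ is the class of a fiber over $\PP^1$. By Lemma \ref{L:Bezout}(i),
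\[
L\cdot T\le L\cdot(a^*H+b^*H+\Phi)^d=d\,L\cdot(a^*H+b^*H)^{d-1}=O(\beta),
\]
the last intersection number being taken on $C$.

Now $M$ is the sum of the orders of the zeros of $t$ on $T$. The interior zeros lie on $Y$, since $Y$ is closed in $U\times S$. They are simple and correspond to the points of $\Eq_U(a_0,b_0)$. At a zero $v$ which is a boundary point, the relation $b_0=\gamma_ta_0$ and the congruence $\gamma_t\equiv\id$ modulo $t$ show that
\[
\ord_vt\le\delta_v(a_0,b_0)=O(\mu_v),
\]
by Proposition \ref{P:boundary}(ii). By \eqref{eq:sum mu}, these zeros contribute $O(\beta)$ in total.
\end{proof}

\subsection{Reduction to a family of plane curves}

\begin{secnumber} \label{sss:curve}
Set $\Omega:=U\cap b^{-1}(\Aff^{d+1})$. The $d$ functions $x_i(a)-x_i(b)$ have everywhere independent differentials on $\Omega$. Hence the equations $x'(a)=x'(b)$ define a smooth closed curve $Y\subset\Omega$, on which the function $x_d(a)-x_d(b)$ has only simple zeros. These zeros are the points of $\Eq_U(a_0,b_0)$, a set which contains $\Eq_U(a,b)$. By Lemma \ref{L:Bezout}(i),
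\begin{equation} \label{eq:degree Y}
L\cdot\overline{Y}\le L\cdot(a^*H+b^*H)^{d-1}=O(\beta).
\end{equation}
\end{secnumber}

\begin{prop} \label{P:curve}
Let $Y_0$ be a connected component of $Y$ and $T$ its smooth completion. Set $\ell:=L\cdot T$ and $\eta:=b^*H\cdot T$.

\textnormal{(i)} We have $\#\Eq_{Y_0}(a_0,b_0)=\eta+O(\ell)$.

\textnormal{(ii)} We have $\#\Eq_{Y_0}(a,b)=\eta/D+O(\sqrt{\ell\eta}+\ell)$.
\end{prop}

The proof uses the following facts on projective surfaces over $k$ (see \cite{Bad}). A normal surface has a minimal resolution. Its exceptional curves span a negative definite lattice, and have nonnegative intersection with the canonical class. On a smooth surface fibered over a curve, with fiber class $\Phi$, the intersection form is negative semidefinite on $\Phi^{\perp}$; this follows from the Hodge index theorem.

\begin{lemma} \label{L:Hodge}
Let $T$ be a smooth connected projective curve and $S\subset\PP^2\times T$ an integral surface of numerical class $DH+e\Phi$, where $e\ge0$ and $\Phi$ is the class of a fiber over $T$. Let $\sigma_1,\sigma_2$ be distinct sections of $S\to T$, neither of which is contained in the singular locus of $S$, and set $h_i:=H\cdot\sigma_i$. Let $\Sigma_1,\Sigma_2$ be their strict transforms on the minimal resolution $\widetilde{S}$ of the normalization of $S$. Then
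\[
\Sigma_1\cdot\Sigma_2=\frac{h_1+h_2}{D}+O\Bigl(\sqrt{(h_1+e)(h_2+e)}\Bigr),
\]
with a constant depending only on $D$.
\end{lemma}

\begin{proof}
The surface $S$ is Gorenstein. Let $\pi\colon\widetilde{S}\to S$ be the projection, and write $K_{\widetilde{S}}=\pi^*K_S-\Delta$, with $\Delta$ supported over the singular locus. We claim that $\Delta$ is effective. Its image on the normalization is the conductor divisor, which is effective, so its negative part $\Delta_-$ is exceptional. We have
\[
-\Delta_-^2\le\Delta\cdot\Delta_-=-K_{\widetilde{S}}\cdot\Delta_-\le0,
\]
whence $\Delta_-=0$.

The curve $\Sigma_i$ is isomorphic to $T$ and is not contained in the support of $\Delta$. Adjunction, applied on $\widetilde{S}$ and on $\PP^2\times T$, therefore gives
\[
-\Sigma_i^2=K_{\widetilde{S}}\cdot\Sigma_i-\deg K_T\le K_S\cdot\sigma_i-\deg K_T=(D-3)h_i+e.
\]
On $\widetilde{S}$ we have $H\cdot\Phi=D$ and $H^2=e$. The classes $A_i:=H-D\Sigma_i$ are thus orthogonal to $\Phi$, and
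\begin{align*}
0\le-A_i^2&=-e+2Dh_i-D^2\Sigma_i^2=O(h_i+e),\\
A_1\cdot A_2&=e-D(h_1+h_2)+D^2\,\Sigma_1\cdot\Sigma_2.
\end{align*}
We conclude by the Cauchy--Schwarz inequality $(A_1\cdot A_2)^2\le A_1^2A_2^2$.
\end{proof}

\begin{secnumber}
\textit{Proof of Proposition \ref{P:curve}.}
For a tuple $f$ of rational functions on $T$, let $\hgt(f)$ be the degree of the pullback of the hyperplane class by $[1:f]$, that is, $\sum_v\max(0,-\ord_vf)$. Set $\tau:=x'(a)=x'(b)\in k(T)^{d-1}$. By Definition \ref{def:prepared}(a,b),
\[
\hgt(\tau,x_d(a),y(a))\le\ell,\qquad \hgt(\tau,x_d(b))=\hgt(\tau,x_d(b),y(b))=\eta.
\]
It follows that
\begin{equation} \label{eq:heights}
\eta-\ell\le\hgt(x_d(b))\le\hgt(x_d(b),y(b))\le\eta.
\end{equation}

Consider the morphisms $\xi_a:=[1:x_d(a)]$ from $T$ to $\PP^1$ and $\sigma_a:=[1:x_d(a):y(a)]$ from $T$ to $\PP^2$, and define $\xi_b,\sigma_b$ in the same way. We claim that
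\begin{equation} \label{eq:local sums}
\begin{split}
\sum_v\delta_v(\xi_a,\xi_b)&=\#\Eq_{Y_0}(a_0,b_0)+O(\ell),\\
\sum_v\delta_v(\sigma_a,\sigma_b)&=\#\Eq_{Y_0}(a,b)+O(\ell),
\end{split}
\end{equation}
where in each line the first term on the right is the sum over the interior points.

Indeed, let $v$ be interior, so that $\tau$, $x_d(a)$ and $y(a)$ are regular at $v$. If $\xi_a(v)=\xi_b(v)$, then $x_d(b)$ is regular at $v$ too. The image of $v$ then lies in $\Omega$, so $v\in Y_0$, and $v$ is a simple zero of $x_d(a)-x_d(b)$. Thus an interior point contributes $1$ to either sum if it belongs to the corresponding set of coincidences, and $0$ otherwise. If $v$ is a boundary point, then \eqref{eq:distance 1} and Proposition \ref{P:boundary}(ii) give
\[
\ord_v\bigl(x_d(a)-x_d(b)\bigr)\le\delta_v(a_0,b_0)=O(\mu_v).
\]
By \eqref{eq:distance 2} and Proposition \ref{P:boundary}(i), both $\delta_v(\xi_a,\xi_b)$ and $\delta_v(\sigma_a,\sigma_b)$ are then $O(\mu_v)$. The claim follows from \eqref{eq:sum mu}.

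(i) The first sum in \eqref{eq:local sums} is the degree of the pullback to $T$ of the diagonal of $\PP^1\times\PP^1$. It equals $\hgt(x_d(a))+\hgt(x_d(b))$, which is $\eta+O(\ell)$ by \eqref{eq:heights}.

(ii) The polynomial $P_{\tau}:=P(\tau,x_d,y)$ over $k(T)$ is absolutely irreducible, and is monic and separable in $y$. The tuple of its coefficients has height $e\le D\ell$.

Suppose first that $\partial P/\partial y$ vanishes identically on $b(Y_0)$. As it vanishes nowhere on $a(U)$, the set $\Eq_{Y_0}(a,b)$ is empty. On the other hand, $x_d(b)$ is a root of the discriminant of $P_{\tau}$ with respect to $y$. This is a nonzero polynomial in $x_d$ whose coefficients have height $O(\ell)$. By Gauss's lemma $\hgt(x_d(b))=O(\ell)$, so $\eta=O(\ell)$ and (ii) holds.

In the remaining case, let $S\subset\PP^2\times T$ be the closure of the curve $P_{\tau}=0$. It is integral of class $DH+e\Phi$, and its sections $\sigma_a,\sigma_b$ satisfy the hypotheses of Lemma \ref{L:Hodge}. That lemma and \eqref{eq:heights} give
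\[
\Sigma_a\cdot\Sigma_b=\eta/D+O(\sqrt{\ell\eta}+\ell).
\]
The local intersection number of $\Sigma_a$ and $\Sigma_b$ above $v$ is the order to which these two sections agree at $v$. It is at most $\delta_v(\sigma_a,\sigma_b)$, with equality if $S$ is smooth at $\sigma_a(v)$. By Definition \ref{def:prepared}(b), equality holds at every interior point. Hence \eqref{eq:local sums} shows that $\Sigma_a\cdot\Sigma_b=\#\Eq_{Y_0}(a,b)+O(\ell)$. \hfill\qed
\end{secnumber}

\begin{secnumber}
\textit{Proof of Theorem \ref{t:main}.}
By Lemma \ref{L:reduction}, we may work in the prepared situation, where $\degi a=1$. We sum the estimates of Proposition \ref{P:curve} over the components of $Y$. By \eqref{eq:degree Y}, we have $\sum\ell=O(\beta)$. Propositions \ref{P:curve}(i) and \ref{P:projective space} then give
\[
\sum\eta=\deg_d b+O(\beta)=D\deg b+O(\beta).
\]
By Proposition \ref{P:curve}(ii) and the Cauchy--Schwarz inequality,
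\[
\#\Eq_U(a,b)=\frac1D\sum\eta+O\Bigl(\sqrt{\textstyle\sum\ell\cdot\sum\eta}+\sum\ell\Bigr)=\deg b+O\bigl(\sqrt{\beta\deg b}+\beta\bigr).
\]
This is \eqref{eq:main}. \hfill\qed
\end{secnumber}

\begin{remark}
(i) The hypothesis that $b$ is contracting cannot be dropped. On $\PP^1$, the morphisms $a(x)=x$ and $b(x)=x+x^N$ agree at no point of $U=\mathbb{G}_m$.

(ii) It is also essential that $b$ be defined on all of $C$. On $\PP^2$, let $a$ be the identity and let $b$ be the rational map
\[
(x,y)\mapsto\bigl(x^q,\ y^{q^3}/(x^q-x)^q\bigr).
\]
It factors through $F_q$, has topological degree $q^4$, and is given by forms of degree $q^3$. Nevertheless, it has no fixed point in $\Aff^2$.
\end{remark}

\section{Lang--Weil estimates for partial Frobenius morphisms} \label{s:partial}

We keep the notations of \S~\ref{sss:intro setting}, and we assume that $n$ and the complexities of the $X_i$ and of $C\subset X\times X^{(\bq)}$ are at most $\kappa$.

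\subsection{The estimate and a Chebotarev theorem}

\begin{theorem} \label{t:partial}
Suppose that $\dim C=\dim X$ and that $c_2$ is quasi-finite. If $\qmin$ exceeds a bounded number, then $C\cap\Gamma_{\bq}$ is finite and
\[
\#(C\cap\Gamma_{\bq})(k)=\frac{\deg c_1}{\degi c_2}\,Q+O\bigl(Q\,\qmin^{-1/2}\bigr).
\]
\end{theorem}

\begin{proof}
We may assume that $d:=\dim X\ge1$. Replace each $X_i$ by its closure in projective space, and let $\overline{C}$ be the closure of $C$. The complexity of $X^{(\bq)}$ is bounded independently of $\bq$, since twisting only changes the coefficients of the equations of the $X_i$. We apply Theorem \ref{t:main} to the open subset $C\subset\overline{C}$ and to the morphisms
\[
a:=c_2\colon C\to X^{(\bq)},\qquad b:=F_{\bq}\circ c_1\colon\overline{C}\to X^{(\bq)}.
\]
We have $\Eq_C(a,b)=(C\cap\Gamma_{\bq})(k)$. The morphism $b$ is $\qmin$-contracting, of degree $Q\deg c_1$.

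Let $H_i$ be the pullback to $\overline{C}$ of the hyperplane class of $X_i$. Then $b^*H=\sum_iq_iH_i$ and $H_i^{d_i+1}=0$. Hence $\deg_j b$ is a linear combination, with bounded coefficients, of the monomials $\prod_iq_i^{e_i}$ with $0\le e_i\le d_i$ and $\sum_ie_i=j$. For $j<d$, each of these is at most $Q/\qmin$. Thus $\beta=O(Q/\qmin)$, and \eqref{eq:main} gives the assertion.
\end{proof}

\begin{remark}
The error term is optimal, however large the other $q_i$ are compared with $\qmin$. Let $X_1$ be an elliptic curve over $\FF_{p^2}$ with Frobenius $-p$, let $X_2=\Aff^1$, and let $C$ be the diagonal. If $q_1\le q_2$ are powers of $p^2$, then $C\cap\Gamma_{\bq}$ has $(\sqrt{q_1}\pm1)^2q_2$ points.
\end{remark}

\begin{secnumber}
In the situation of Theorem \ref{t:partial}, suppose that $C$ is normal. Let $Y_i\to X_i$ be finite \'etale Galois covers of varieties, of complexity at most $\kappa$, with groups $G_i$. Set $Y:=\prod_iY_i$ and $G:=\prod_iG_i$. Fix a component $\widetilde{C}$ of the inverse image of $C$ in $Y\times Y^{(\bq)}$. It is a Galois cover of $C$, whose group $G_C\subset G\times G$ acts on $G$ by $(g_1,g_2)\cdot g:=g_2gg_1^{-1}$.

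Given $c\in(C\cap\Gamma_{\bq})(k)$ and a point $(y,y')\in\widetilde{C}(k)$ above it, there is a unique $g\in G$ with $y'=gF_{\bq}(y)$. The $G_C$-orbit of $g$ depends only on $c$; we denote it by $\Fr_c$.
\end{secnumber}

\begin{cor} \label{c:Chebotarev}
If $\qmin$ exceeds a bounded number, then for every $G_C$-orbit $\Lambda\subset G$,
\[
\#\{c\in(C\cap\Gamma_{\bq})(k):\Fr_c=\Lambda\}=\frac{\#\Lambda}{\#G}\cdot\frac{\deg c_1}{\degi c_2}\,Q+O\bigl(Q\,\qmin^{-1/2}\bigr).
\]
\end{cor}

\begin{proof}
Fix $g\in\Lambda$, and apply Theorem \ref{t:partial} to the subvariety $(1,g^{-1})\widetilde{C}$ of $Y\times Y^{(\bq)}$. Its first projection has degree $(\#G_C/\#G)\deg c_1$, and its second projection has inseparable degree $\degi c_2$. Its points on the graph of $F_{\bq}$ lie above the points $c$ with $\Fr_c=\Lambda$, and there are $\#G_C/\#\Lambda$ of them above each such $c$.
\end{proof}

\subsection{A criterion for Zariski density}

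From now on, $C$ may have any dimension.

\begin{prop} \label{P:nonempty}
If $c_1$ and $c_2$ are dominant and $\qmin$ exceeds a bounded number, then $C\cap\Gamma_{\bq}$ is nonempty.
\end{prop}

\begin{proof}
Set $e:=\dim C-\dim X$. Choose $c\in C(k)$ at which the fibers of $c_1$ and $c_2$ have dimension $e$, and cut $C$ by $e$ general hyperplanes through $c$. Let $C'$ be a component of the intersection passing through $c$. Then $\dim C'\ge\dim X$, and both projections of $C'$ are quasi-finite at $c$. Hence $\dim C'=\dim X$ and both projections are dominant. We apply Theorem \ref{t:partial} to the open subset of $C'$ on which $c_2$ is quasi-finite.
\end{proof}

For $n=1$, the next statement is the main axiom for existentially closed difference fields, which Hrushovski verified for Frobenius.

\begin{cor} \label{c:ultraproduct}
Let $(K,\sigma_1,\ldots,\sigma_n)$ be an ultraproduct of algebraically closed fields of positive characteristic with automorphisms $x\mapsto x^{q_i}$, where each $q_i$ tends to infinity along the ultrafilter. Let $X_1,\ldots,X_n$ be varieties over $K$, and let $C$ be a subvariety of $\prod_iX_i\times\prod_iX_i^{\sigma_i}$ whose two projections are dominant. Then the points of $C$ of the form $((x_i)_i,(\sigma_ix_i)_i)$ are Zariski dense in $C$.
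\end{cor}

\begin{proof}
The hypotheses pass to dense open subsets of $C$, so it suffices to find one such point. The varieties come from varieties of bounded complexity over almost all factors of the ultraproduct, with dominant projections, since these conditions are constructible. Apply Proposition \ref{P:nonempty} and \L o\'s's theorem.
\end{proof}

\begin{secnumber}
Suppose now that $k=\overline{\FF}_q$, and that the $X_i$ and $C\subset X\times X$ are defined over $\FF_q$. For $\bm\in\NN^n$, we write $F^{\bm}\colon X\to X$ for $F_{\bq}$ with $q_i=q^{m_i}$, and $\Gamma^{\bm}$ for its graph. Each $F^{\bm}$ is a homeomorphism.

The following lemma is the part of Drinfeld's lemma which concerns closed subsets (compare \cite[Lemma 9.2.1]{Lau}). We include the standard proof.
\end{secnumber}

\begin{lemma} \label{L:product}
Let $Z\subset X$ be a closed subvariety defined over $\FF_q$ and stable under all the $F^{\bm}$. Then $Z=Z_1\times\cdots\times Z_n$ for closed subvarieties $Z_i\subset X_i$.
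\end{lemma}

\begin{proof}
We work over $\FF_q$. By induction we may assume that $n=2$, and then that $Z$ dominates $X_1$ and $X_2$. Let $A$ be the ring of a nonempty affine open subset of $X_1$, and let $M$ be the function field of $X_2$. The ideal $I\subset A\otimes_{\FF_q}M$ of the generic fiber of $Z\to X_2$ is stable under the $q$-th power map on the factor $M$.

Suppose that $I\ne0$. Fix a basis $(e_j)$ of $A$ over $\FF_q$, and take a nonzero element $\sum_je_j\otimes\lambda_j$ of $I$ with as few nonzero coefficients as possible, one of them being $1$. Then $\sum_je_j\otimes(\lambda_j^q-\lambda_j)$ lies in $I$ and has fewer terms, so all $\lambda_j$ belong to $\FF_q$. We obtain a nonzero element of $A$ vanishing at the generic point of $Z$, which is impossible since $Z$ dominates $X_1$. Hence $I=0$ and $Z=X$.
\end{proof}

\begin{theorem} \label{t:density}
The following properties are equivalent:
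\begin{itemize}
\item[(i)] Every dense open subset of $C$ meets $\Gamma^{\bm}$ for all $\bm$ with $\min_im_i$ sufficiently large.
\item[(ii)] There are closed subvarieties $Z_i\subset X_i$ such that $\overline{c_1(C)}=\overline{c_2(C)}=Z_1\times\cdots\times Z_n$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (ii). Each $Z_i$ is the closure of a projection of $C$, so it is defined over $\FF_q$. We replace $X_i$ by $Z_i$ and apply Proposition \ref{P:nonempty} to the given open subset of $C$.

Assume (i), and set $Z:=\overline{c_1(C)}$ and $Z':=\overline{c_2(C)}$. Both are defined over $\FF_q$, so the Frobenius $F_q$ of $X$ sends each of them onto itself. Fix $\br\in\NN^n$. For $\bm=\br+(m,\ldots,m)$ we have $F^{\bm}=F^{\br}\circ F_q^m$, and the two factors commute. Therefore $C\cap\Gamma^{\bm}$ is contained in the closed subset
\[
(F^{\br})^{-1}(Z')\times F^{\br}(Z),
\]
which does not depend on $m$. By (i), this subset contains $C$. It follows that $F^{\br}(Z)\subset Z'$ and $Z'\subset F^{\br}(Z)$. As $\br$ is arbitrary, $Z$ equals $Z'$ and is stable under all partial Frobenius morphisms. Lemma \ref{L:product} then gives (ii).
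\end{proof}

\end{document}
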